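# Short proofs for the most repulsive determinantal point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biscio and Lavancier identified the most repulsive stationary determinantal point process (DPP) with a given intensity, first among all kernels and then among kernels with a small compact support. We give short proofs of both results, uniqueness included, in every dimension. The first comes down to two identities with nonnegative integrands. The second was previously deduced from a sharp bound for compactly supported characteristic functions, whose known proofs use a factorization theorem or a quadrature formula for entire functions. We obtain this bound from Parseval's identity and the formula $\cos 2\theta=2\cos^2\theta-1$. We also show that a representation stated for large supports does not always hold.

## 1. Introduction

Determinantal point processes go back to Macchi [15] and now serve in spatial statistics as tractable models for regular point patterns; see [13]. The repulsion they can produce is limited, so it is natural to look for the process that reaches the limit. Biscio and Lavancier [2] made this question precise through the pair correlation function (p.c.f.) $g$. In the two definitions below, which are theirs, $X$ and $Y$ are stationary point processes on $\mathbb R^d$ with a common intensity $\rho>0$.

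**Definition 1.1.** Suppose that $1-g_X$ and $1-g_Y$ are integrable. Then $X$ is *globally more repulsive* than $Y$ when $\int(1-g_X)\ge\int(1-g_Y)$.

**Definition 1.2.** Suppose that $g_X$ vanishes and is twice differentiable at $0$. Then $X$ is *more locally repulsive* than $Y$ when $g_Y$ lacks one of these two properties, or has both and satisfies $\Delta g_Y(0)\ge\Delta g_X(0)$.

The main result of [2] (Propositions 3.1 and 3.2, Corollary 3.3) is that exactly one DPP is optimal for both criteria: the Fourier transform of its kernel is the indicator of a centred ball. The proof there combines the power series of a Bessel function, the moment theory of characteristic functions and the bathtub principle [14, Theorem 1.14]. We replace these by Fatou's lemma and one sign comparison. That comparison is the usual reason behind the bathtub principle, and the global part is due to Lavancier, Møller and Rubak [13]. Our contribution to this part is only to remove the surrounding machinery.

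The finite range counterpart, Proposition 4.2 of [2], lies deeper. It is deduced in [2] from a theorem of Ehm, Gneiting and Richards [6] on the least variance of a density whose characteristic function is supported in a ball. This is known as Bohman's problem [4], and its extremal function appears in the work of Yudin [18]. We know of two proofs. The first, followed in [6], decomposes a radial kernel into convolution squares, using the theory of Boas and Kac [3] and Rudin [16]. The second, for which see Gorbachev and Ivanov [10], uses the Gauss quadrature formula at Bessel zeros of Frappier and Olivier [8] and Grozev and Rahman [12].

Our proof uses neither theorem. It keeps the outline of the second approach, and its uniqueness step is the customary division argument, as in [10, 11]. The simplification is Lemma 5.1, which obtains the only part of the quadrature formula that is needed by applying Parseval's identity to a solution of the wave equation. Localizing a function of the Laplacian through finite propagation speed is a classical idea [5], and Gabardo [9] has used Parseval frames of Bessel functions for the related Turán problem. We have not found the argument of Lemma 5.1 in the literature.

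Section 2 fixes the setting. Sections 3 and 4 state the results without and with a constraint on the range, and all proofs are collected in Section 5.

## 2. Stationary DPPs

A point process is a stationary DPP with kernel $C:\mathbb R^d\to\mathbb R$, written $\operatorname{DPP}(C)$, if its joint intensities are the determinants $\det[C(x_i-x_l)]_{1\le i,l\le k}$, $k\geq 1$. We put
$$\hat f(\xi)=\int f(x)e^{ix\cdot\xi}\,dx,\qquad m(d\xi)=(2\pi)^{-d}\,d\xi,$$
so that Plancherel's identity reads $\int |f|^2=\int|\hat f|^2\,dm$. The transform used in [2] is $\mathcal F(f)(t)=\hat f(2\pi t)$. As in [2], all DPPs under comparison satisfy the following standing hypothesis, which guarantees their existence [13].

**Condition $\mathcal K(\rho)$.** The kernel $C$ is real, even, continuous and square integrable, with $C(0)=\rho$ and $0\le\hat C\le1$.

Smoothing $C$ with a Gaussian and using monotone convergence at $x=0$ shows that $\hat C$ is integrable. Hence, for all $x$,
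$$C(x)=\int\cos(x\cdot\xi)\,\hat C(\xi)\,m(d\xi),\qquad\text{and in particular}\quad\int\hat C\,dm=C(0).\tag{2.1}$$
The intensity of $\operatorname{DPP}(C)$ is $\rho$ and its p.c.f. is
$$g=1-C^2/\rho^2,\tag{2.2}$$
which vanishes at $0$. Define
$$E(C)=\int|\xi|^2\,\hat C(\xi)\,m(d\xi)\in[0,\infty].$$

**Lemma 2.1.** *Under $\mathcal K(\rho)$, the p.c.f. is twice differentiable at $0$ if and only if $E(C)<\infty$. In that case $\Delta g(0)=2E(C)/\rho$.*

Therefore, in any class of such kernels on which $E$ is not identically infinite, the most locally repulsive DPPs are exactly those whose kernel minimizes $E$.

## 3. Most repulsive DPPs

Let $B$ be the centred ball with $m(B)=\rho$. Its radius is $r=2\sqrt\pi\,\{\rho\,\Gamma(d/2+1)\}^{1/d}$. The kernel
$$C_B(x)=\int_B\cos(x\cdot\xi)\,m(d\xi)$$
has transform $\mathbf 1_B$, so it satisfies $\mathcal K(\rho)$ and $E(C_B)<\infty$. It is the kernel denoted $C_B$ in [2].

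**Proposition 3.1** ([13]). *Under $\mathcal K(\rho)$ we have $\int(1-g)\le1/\rho$. Equality holds, and $\operatorname{DPP}(C)$ is most globally repulsive, if and only if $\hat C$ is almost everywhere the indicator of a Borel set. This set is then symmetric, up to a null set, and has $m$-measure $\rho$.*

**Proposition 3.2** ([2]). *Under $\mathcal K(\rho)$, $\operatorname{DPP}(C)$ is most locally repulsive if and only if $C=C_B$.*

Since $\hat C_B$ is an indicator, the main result of [2] follows.

**Corollary 3.3** ([2]). *Under $\mathcal K(\rho)$, the kernel $C_B$, and no other, defines a DPP that is at once most globally and most locally repulsive.*

## 4. Most repulsive DPPs with compactly supported kernels

We now bound the range of the kernel by some $R>0$.

**Condition $\mathcal K_c(\rho,R)$.** The kernel $C$ satisfies $\mathcal K(\rho)$ and vanishes for $|x|\ge R$.

Put $\nu=d/2-1$, and let $j=j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_\nu$. Define $M>0$ and $u$ by
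$$M^d=\frac{2^{d-2}j^2\,\Gamma(d/2)}{\rho\,\pi^{d/2}},\qquad u(x)=\kappa\,\frac{J_\nu(2j|x|/R)}{|x|^{\nu}}\,\mathbf 1_{\{|x|<R/2\}},$$
where $\kappa>0$ is chosen so that $\int u^2=\rho$. Explicitly, $\kappa^2=4\rho\,\Gamma(d/2)/\{\pi^{d/2}R^2J_{\nu+1}(j)^2\}$. (The factor $\rho$ is misprinted in the denominator in [2].)

**Proposition 4.1** ([2, Proposition 4.2]). *Let $R\le M$. The kernel $C_R=u*u$ defines a most locally repulsive DPP under $\mathcal K_c(\rho,R)$, with $\Delta g(0)=8j^2/R^2$. It is the only isotropic kernel with this property.*

For arbitrary $R$, Proposition 4.3 of [2] asserts that an optimal kernel exists and is the convolution square of a radial function supported in $\{|x|\le R/2\}$. We reprove the first assertion and give a counterexample to the second. The results above do not depend on this complement.

**Proposition 4.2.**

(i) *For every $R>0$, some isotropic kernel defines a most locally repulsive DPP under $\mathcal K_c(\rho,R)$.*

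(ii) *If $d=1$, $\rho=1$ and $R=2$, no optimal kernel has the form $f*f$ with $f\in L^2(\mathbb R)$ even and supported in $[-1,1]$.*

The step of [2] that fails is in the proof of Lemma 6.3, where a sum of convolution squares is reduced to a single term. The optimal kernel in our example is a sum of two terms.

## 5. Proofs

### 5.1. Proof of Lemma 2.1

If $E(C)<\infty$, we may differentiate (2.1) twice under the integral. Thus $C$ is twice continuously differentiable, with $\nabla C(0)=0$ and $\Delta C(0)=-E(C)$, and (2.2) gives $\Delta g(0)=2E(C)/\rho$.

Conversely, let $g$ be twice differentiable at $0$. Being even and zero at $0$, it is $O(|x|^2)$. Near $0$ we have $0\le C\le\rho$, so $\rho-C\le\rho g$. By Fatou's lemma, for each coordinate vector $e_i$,
$$\frac12\int\xi_i^2\,\hat C\,dm\le\liminf_{h\to0}\int\frac{1-\cos(h\xi_i)}{h^2}\,\hat C\,dm=\liminf_{h\to0}\frac{\rho-C(he_i)}{h^2}<\infty.\qquad\square$$

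### 5.2. Proof of Propositions 3.1 and 3.2

By (2.2), Plancherel's identity and $\int\hat C\,dm=\rho$,
$$\frac1\rho-\int(1-g)=\frac1{\rho^2}\int\hat C\,(1-\hat C)\,dm.$$
The integrand on the right is nonnegative, and vanishes exactly where $\hat C\in\{0,1\}$. The bound is attained by $C_B$, and $\hat C$ is always even with integral $\rho$. This proves Proposition 3.1.

Since $\int(\hat C-\mathbf 1_B)\,dm=0$,
$$E(C)-E(C_B)=\int(|\xi|^2-r^2)\,(\hat C-\mathbf 1_B)\,dm.$$
Both factors are nonpositive in $B$ and nonnegative outside $B$, and the first vanishes only on a sphere. So $E(C)>E(C_B)$ unless $\hat C=\mathbf 1_B$ almost everywhere, that is, unless $C=C_B$. By Lemma 2.1, this proves Proposition 3.2. $\square$

### 5.3. Proof of Proposition 4.1

Let $\Omega(z)=\Gamma(d/2)(2/z)^\nu J_\nu(z)$. This function is even and entire, and $\Omega(\lambda|x|)$ is the mean of $\cos(x\cdot\xi)$ over the sphere $|\xi|=\lambda$. If $f$ is radial, integrable and compactly supported, then $\hat f$ is radial, and we denote its value on that sphere by
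$$\hat f(\lambda)=\int f(x)\cos(\lambda x_1)\,dx=\int f(x)\,\Omega(\lambda|x|)\,dx.\tag{5.1}$$

We use three textbook facts.

**(A)** *Fourier–Bessel series* [17, Chapters XV and XVIII]. The zeros of $\Omega$ are the points $\pm j_k$, and they are simple. For $a>0$, the functions $\Omega(j_k|x|/a)$, $k\geq1$, form an orthogonal basis of the radial functions in $L^2(\{|x|<a\})$. So if $f_1,f_2$ are real, radial, square integrable and supported in $\{|x|\le a\}$, the identities of Plancherel and Parseval give
$$\int\hat f_1\hat f_2\,dm=a^{-d}\sum_{k\ge1}w_k\,\hat f_1(j_k/a)\,\hat f_2(j_k/a),\qquad \frac1{w_k}=\int_{|x|<1}\Omega(j_k|x|)^2\,dx.\tag{5.2}$$

**(B)** *Waves travel at unit speed* [7, Section 2.4.3]. Let $\psi$ be smooth and supported in $\{|x|\le\varepsilon\}$. The function $v_s$ with transform $\cos(s|\xi|)\hat\psi(\xi)$ solves $\partial_s^2v_s=\Delta v_s$ with initial data $(\psi,0)$. It is smooth and supported in $\{|x|\le\varepsilon+|s|\}$.

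**(C)** *Bessel asymptotics* [1, (9.2.1)]. With $\theta=(d-1)\pi/4$ and some $c_d>0$,
$$\Omega(z)=c_d\,z^{-(d-1)/2}\big\{\cos(z-\theta)+O(e^{|\operatorname{Im}z|}/|z|)\big\}\qquad\text{as }|z|\to\infty,\ \operatorname{Re}z\ge0.$$

Let $\mathcal P$ be the set of real, radial, continuous functions $C$ that vanish for $|x|\ge2$ and satisfy $\hat C\ge0$ and $E(C)<\infty$. Formula (2.1) holds on $\mathcal P$, since it does not use the bound $\hat C\le1$.

**Lemma 5.1.** *For every $C\in\mathcal P$,*
$$E(C)-j^2C(0)\ \ge\ \sum_{k\ge2}w_k\,(j_k^2-j^2)\,\hat C(j_k)\ \ge\ 0.$$

*Proof.* Fix $a>1$, put $\lambda_k=j_k/a$, and let $\psi$ be a smooth radial probability density supported in $\{|x|\le a-1\}$. For $|s|\le1$, the wave $v_s$ of (B) is real, radial and supported in $\{|x|\le a\}$. Applying (5.2) to $v_s$ and $-\Delta v_s-\lambda_1^2v_s$ gives
$$\int G(|\xi|)\,(|\xi|^2-\lambda_1^2)\,\hat\psi(\xi)^2\,m(d\xi)=a^{-d}\sum_{k\ge2}G(\lambda_k)\,w_k(\lambda_k^2-\lambda_1^2)\,\hat\psi(\lambda_k)^2\tag{5.3}$$
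for $G(\lambda)=\cos^2(s\lambda)$. The case $s=0$ is $G=1$. It shows that the right-hand side integrates $G$ against a finite positive measure. The left-hand side integrates $G$ against a finite signed measure, because $\hat\psi$ decreases rapidly.

Now $\cos(2s\lambda)=2\cos^2(s\lambda)-1$, so (5.3) holds for $G(\lambda)=\cos(t\lambda)$ whenever $|t|\le2$. By (5.1), $\hat C(\lambda)=\int_{|x|<2}C(x)\cos(\lambda x_1)\,dx$ is a superposition of these functions. By Fubini's theorem, (5.3) holds for $G=\hat C$.

Finally let $a\downarrow1$, noting that $|\hat\psi|\le1$ and $|\hat\psi(\xi)-1|\le(a-1)|\xi|$. The left-hand side tends to $E(C)-j^2C(0)$ by dominated convergence. The $k$th term on the right is nonnegative and tends to $w_k(j_k^2-j^2)\hat C(j_k)$. Fatou's lemma concludes the proof. $\square$

**Lemma 5.2.** *If $C\in\mathcal P$ and $E(C)=j^2C(0)$, then $\hat C(\lambda)$ is a constant multiple of $\Omega(\lambda)^2/(\lambda^2-j^2)^2$.*

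*Proof.* By (5.1), $\hat C$ extends to an even entire function with $|\hat C(z)|\le\|C\|_1e^{2|\operatorname{Im}z|}$. By Lemma 5.1, it vanishes at $\pm j_k$ for $k\ge2$. These zeros are at least double, since $\hat C\ge0$ on $\mathbb R$. Hence
$$H(z)=\hat C(z)\,(z^2-j^2)^2/\Omega(z)^2$$
is even and entire.

On the right half of the square $\max(|\operatorname{Re}z|,|\operatorname{Im}z|)=\theta+n\pi$, $n\ge1$, we have $|\cos(z-\theta)|\ge e^{|\operatorname{Im}z|}/3$, because $|\cos(x+iy)|^2=\cos^2x+\sinh^2y$. By (C) and evenness, $H(z)=O(|z|^{d+3})$ on these squares as $n\to\infty$. By Cauchy's estimates, $H$ is a polynomial.

Suppose that its degree is $p\geq1$. By (C), there is $c>0$ such that $\lambda^{d+1}\hat C(\lambda)\ge c\lambda^{p-2}$ on the intervals $|\lambda-\theta-n\pi|\le1$ for large $n$. This contradicts $E(C)<\infty$, so $H$ is constant. $\square$

We can now prove the proposition.

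*Step 1: the candidate.* The function $u$ is nonnegative and Lipschitz, and $-\Delta u=(2j/R)^2u$ inside its support. So $C_R=u*u$ is continuous and radial, vanishes for $|x|\ge R$, and satisfies
$$C_R(0)=\int u^2=\rho,\qquad 0\le\hat C_R=\hat u^2\le\Big(\int u\Big)^2,\qquad E(C_R)=\int|\nabla u|^2=\frac{4j^2\rho}{R^2}.$$
The standard integrals [17, Sections 5.1 and 5.11]
$$\int_0^1t^{\nu+1}J_\nu(jt)\,dt=\frac{J_{\nu+1}(j)}{j},\qquad\int_0^1tJ_\nu(jt)^2\,dt=\frac{J_{\nu+1}(j)^2}{2}$$
give the stated value of $\kappa$, together with
$$\Big(\int u\Big)^2=\frac{4\pi^{d/2}(R/2)^d}{j^2\,\Gamma(d/2)}\int u^2=\Big(\frac RM\Big)^d.$$
Thus $C_R$ satisfies $\mathcal K_c(\rho,R)$ when $R\le M$.

*Step 2: optimality and uniqueness.* Let $C$ satisfy $\mathcal K_c(\rho,R)$ with $E(C)<\infty$. Averaging $C$ over the orthogonal group preserves this condition and the value of $E$, so we may assume that $C$ is radial. Then $x\mapsto C(Rx/2)$ belongs to $\mathcal P$, and this dilation multiplies $E$ by $R^2/4$. Lemma 5.1 gives
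$$E(C)\ge4j^2\rho/R^2=E(C_R).$$
If equality holds, Lemma 5.2 shows that $C$ and $C_R$ are proportional. Both equal $\rho$ at $0$, so $C=C_R$. Lemma 2.1 completes the proof. $\square$

### 5.4. Proof of Proposition 4.2

(i) The kernel $C_{\min(R,M)}$ satisfies $\mathcal K_c(\rho,R)$, so the infimum of $E$ is finite. Take a minimizing sequence of radial kernels $C_n$. By (2.1) and the Cauchy–Schwarz inequality, $|C_n|\le\rho$ and $|\nabla C_n|^2\le\rho E(C_n)$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to some $C$. The supports lie in a fixed ball, so the transforms converge pointwise. Hence $C$ is radial and satisfies $\mathcal K_c(\rho,R)$, and it minimizes $E$ by Fatou's lemma.

(ii) Let $D$ be continuous on $\mathbb R$, zero for $|x|\ge2$, with $\hat D\ge0$. Fejér's theorem, applied at $0$ to its $2$-periodization, gives $D(0)=\frac12\sum_{k\in\mathbb Z}\hat D(k\pi)$. If $C$ satisfies $\mathcal K_c(1,2)$ and $E(C)<\infty$, we may take $D=C$ and $D=-C''$, which yields
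$$E(C)=\pi^2+\frac{\pi^2}2\sum_{k\in\mathbb Z}(k^2-1)\,\hat C(k\pi)\ \ge\ \frac{\pi^2}2.$$
Equality holds if and only if
$$\hat C(0)=1\quad\text{and}\quad\hat C(k\pi)=0\ \text{ for }|k|\ge2.\tag{5.4}$$

Let $v(x)=\cos^2(\pi x/2)\mathbf 1_{\{|x|\le1\}}$ and $C_*=v*v-\pi^{-2}\,v'*v'$. Then $C_*(0)=3/4+1/4=1$ and
$$\hat C_*(\pi y)=(1+y^2)\Big(\frac{\sin\pi y}{\pi y(1-y^2)}\Big)^2=(1+y^2)\prod_{k\ge2}\Big(1-\frac{y^2}{k^2}\Big)^2.$$
For $|y|\ge2$, the first expression is less than $1$. For $|y|\le2$, the second is at most $\exp\{y^2(1-2\sum_{k\ge2}k^{-2})\}\le1$. So $C_*$ satisfies $\mathcal K_c(1,2)$, $E(C_*)<\infty$ and (5.4). The minimum of $E$ is therefore $\pi^2/2$, and every optimal kernel satisfies (5.4).

Suppose that $C=f*f$ is optimal, with $f$ even and supported in $[-1,1]$. By (5.4), $\hat f(k\pi)=0$ for $|k|\ge2$, so $f=\alpha+\beta\cos\pi x$ on $[-1,1]$. Since $\int\xi^2|\hat f|^2\,dm=E(C)<\infty$, the function $f$ has a continuous version on $\mathbb R$, which forces $\alpha=\beta$. Then $\hat f(0)^2=1$ gives $f=\pm v$. But this means $C(0)=\int v^2=3/4\ne1$, a contradiction. $\square$
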